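# Exact transport coefficients at the fixed point of QCD Kondo effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the transport coefficients of quark matter with dilute static heavy quarks, without expanding in the coupling constant and without the relaxation time approximation. The collision term contains an inelastic vertex correction, which we diagonalize exactly at the overscreened infrared fixed point. This gives the electric resistivity $\rho$, the shear viscosity $\eta$ and the thermal conductivity in closed form. For three colors and two flavors, the residual resistivity is 0.59 times the mean-field estimate. The Wiedemann–Franz law is violated in the low-temperature limit, with the universal Lorenz ratio 0.830. At any temperature $T\ll\mu$, we bound the conductivity from both sides by the one-quark scattering amplitude and obtain $\eta\rho\ge 2N_f\mu^2/(15\sum_i q_i^2)$, with equality at the fixed point.

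## I. Introduction

An impurity with a non-Abelian charge scatters degenerate fermions more strongly as the temperature is lowered [1]. If more fermion channels are present than are needed to screen the impurity, the coupling flows to a non-Fermi-liquid fixed point [2]. Affleck and Ludwig described this fixed point by conformal field theory (CFT), and obtained the one-particle amplitude, the resistivity [3] and the multipoint functions [4]. The amplitude and the residual resistivity for $\mathrm{SU}(N)$ were given by Parcollet *et al.* [5].

A heavy quark in quark matter is such an impurity, with color in place of spin [6,7]. Kanazawa and Uchino showed that this QCD Kondo effect is overscreened [8]. Kimura and Ozaki applied CFT to its entropy, specific heat and susceptibility [9]. The resistivity and the shear viscosity were estimated by Yasui and Ozaki [10]. They used a single relaxation time, with a two-loop coupling at finite temperature and a mean-field coupling at zero temperature.

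The resistivity formulas of Refs. [3,5] rely on isotropic scattering, for which the vertex corrections vanish. A massless quark, however, scatters in the $j=1/2$ wave, with the angular distribution $1+\cos\vartheta$. The vertex correction then survives. Since the scattering at the fixed point remains inelastic down to zero temperature, this correction is an integral operator in energy, determined by a four-point function.

The purpose of this article is to calculate that operator and to solve the Boltzmann equation with it. To our knowledge, its spectrum and the resulting transport coefficients have not been obtained before. We work at $T\ll\mu$ and at leading order in the heavy quark density $n_{\rm imp}$. For the fixed point we take the standard fusion rule as an input, stated in Sec. II C. The bounds in Sec. III C do not depend on that rule.

In Sec. II we analyze the scattering by one heavy quark. In Sec. III we derive the collision term, and in Sec. IV we present the transport coefficients. Section V contains the conclusion. The conformal blocks are derived in the Appendix.

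## II. Analysis of QCD Kondo effect

### A. Lagrangian

We use the model of Ref. [10], with $N_f$ massless flavors and $N\equiv N_c$ colors:

$$
\mathcal L=\bar\psi(i\gamma\!\cdot\!\partial+\mu\gamma^0)\psi+\bar\Psi_v\, iv\!\cdot\!\partial\,\Psi_v-G_c(\bar\psi\gamma^\mu t^a\psi)(\bar\Psi_v\gamma_\mu t^a\Psi_v). \tag{1}
$$

Here $G_c>0$ and $\mathrm{tr}\,t^at^b=\delta^{ab}/2$. In the rest frame only the $\gamma^0$ term remains, and the heavy quark couples to $\psi^\dagger t^a\psi$ at its position.

The propagator from this point to itself is

$$
\int\frac{d^3p}{(2\pi)^3}\frac{E+\boldsymbol\alpha\cdot\boldsymbol p}{E^2-p^2},
$$

which is proportional to the unit Dirac matrix. Hence the four Dirac components of each flavor are equivalent channels, each with the density of states $\mu^2/4\pi^2$. They are the $j=1/2$ waves with chirality $\chi=\pm$ and $j_z=\pm1/2$. All the higher partial waves are free.

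Near the Fermi surface the $j=1/2$ waves are described by chiral fermions,

$$
H=\int dx\,\psi^\dagger(-i\partial_x)\psi+2\pi g\,t_Q^aJ^a(0),\qquad k=4N_f,\qquad g=\frac{\mu^2G_c}{4\pi^2}. \tag{2}
$$

Here $J^a=\psi^\dagger t^a\psi$, $t^a_Q$ is the heavy quark color, and $k$ is the number of channels. Incoming waves lie at $x<0$ and outgoing waves at $x>0$. The channel symmetry is $\mathrm U(k)$.

The two-loop equation for Eq. (2) is

$$
\frac{dg}{d\ln T}=-\frac N2g^2\Bigl(1-\frac k2g\Bigr). \tag{3}
$$

With $k=4N_f$ it agrees with the four-dimensional calculation of Ref. [8]. It also agrees with Ref. [10] once the flavors are summed in the heavy quark self-energy. The reduction used in Ref. [9] has $k=2N_f$ instead. The results of this section hold for any $k\ge2$.

### B. Scattering amplitude and vertex correction

Let $a_{\rm in}(\epsilon)$ and $a_{\rm out}(\epsilon)$ be the Fourier modes of $\psi(0^-,t)$ and $\psi(0^+,t)$. The energy $\epsilon$ is measured from $\mu$. With $f=1/(e^{\beta\epsilon}+1)$, we write

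$$
(\phi',\phi)=\int d\epsilon\,\Bigl(-\frac{df}{d\epsilon}\Bigr)\phi'(\epsilon)\phi(\epsilon),\qquad \overline X=(1,X).
$$

The one-quark amplitude $S(\epsilon)$ at temperature $T$ is defined by

$$
\langle a_{\rm out}(\epsilon)a^\dagger_{\rm in}(\epsilon')\rangle=S(\epsilon)\,[1-f(\epsilon)]\,\delta(\epsilon-\epsilon'). \tag{4}
$$

For a Hermitian $k\times k$ matrix $M$, the flux of the color-singlet quantity $\int d\epsilon\,\phi\,a^\dagger Ma$ is

$$
j[\phi,M](t)=\int\frac{d\epsilon\, d\epsilon'}{2\pi}\,e^{i(\epsilon-\epsilon')t}\,\phi\Bigl(\frac{\epsilon+\epsilon'}2\Bigr)a^\dagger(\epsilon)Ma(\epsilon').
$$

For traceless $M$ and $M'$, we define the operator $K$ by the connected correlator

$$
\beta\int dt\,\bigl\langle j_{\rm out}[\phi',M'](t)\,j_{\rm in}[\phi,M](0)\bigr\rangle_c=\frac N{2\pi}\,\mathrm{tr}(M'M)\,(\phi',K\phi). \tag{5}
$$

By $\mathrm U(k)$ symmetry, $K$ does not depend on $M$ or $M'$. The case $M=M'=1$ defines a second operator $K_s$.

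Three properties hold at any coupling and temperature.

(i) *$|S|\le1$ and $\|K\|\le1$.* The incoming fields obey the free anticommutation relations and evolve by translation in time. The Kubo–Martin–Schwinger (KMS) condition therefore makes their state the free thermal state. The same is true of the outgoing fields. Thus the in–in and out–out correlators are given by Eqs. (4) and (5) with $S=K=1$. The Cauchy–Schwarz inequality gives the two bounds.

(ii) *$K1=1$.* The current $\psi^\dagger M\psi$ commutes with $J^a$. It is therefore continuous at $x=0$, and $j_{\rm out}[1,M]=j_{\rm in}[1,M]$.

(iii) *$K$ is self-adjoint.* The Hamiltonian (2) is real in the basis of energy and color. Complex conjugation in this basis exchanges the incoming and outgoing fields, and so exchanges $\phi$ and $\phi'$ in Eq. (5).

### C. Infrared fixed point

We regard $x$ as the direction of evolution and the Euclidean time as a circle of length $\beta$. The heavy quark is then an operator $D$ on the Hilbert space of antiperiodic free fermions [11], and

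$$
\langle X_{\rm out}Y_{\rm in}\rangle=\frac{\langle0|XDY|0\rangle}{\langle0|D|0\rangle}.
$$

This space is a sum of sectors labeled by the highest weights $p=(p_1,\dots,p_N)$ of the color current algebra $\mathrm{SU}(N)_k$.

The fusion rule [3,5,11] states that, for $T$ far below the Kondo temperature $T_K$, the operator $D$ acts on the sector $p$ as the number

$$
d_p=\sum_{r=1}^N\exp\Bigl[2i\theta\Bigl(p_r-\frac{|p|}N+\frac{N+1}2-r\Bigr)\Bigr],\qquad \theta=\frac{\pi}{N+k}, \tag{6}
$$

up to a common normalization. Here $|p|=\sum_rp_r$. For the vacuum, fundamental and adjoint sectors, Eq. (6) gives

$$
d_0=\frac{\sin N\theta}{\sin\theta},\qquad
\frac{d_F}{d_0}=e^{-2i\theta/N}\bigl(\cos2\theta+2i\sin^2\!\theta\cot N\theta\bigr),\qquad
\frac{d_{\rm adj}}{d_0}=1-4\sin^2\!\theta. \tag{7}
$$

One quark lies in the fundamental sector. This gives the known result $S=e^{2i\delta}d_F/d_0$, which is independent of energy.

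The phase $\delta$ is due to potential scattering generated at the cutoff. It is of second order in the bare coupling $g$, vanishes in the scaling limit, and cancels in $K$. We write $s=1-\mathrm{Re}\,S$ for the fixed-point value. For $\delta=0$,

$$
s=1-\cos2\theta\,\cos\frac{2\theta}N-2\sin^2\!\theta\,\cot N\theta\,\sin\frac{2\theta}N. \tag{8}
$$

### D. Spectrum of the vertex correction

A bilinear $\psi^\dagger M\psi$ connects the vacuum only to the vacuum and adjoint sectors. On the states it creates, we therefore have

$$
D/d_0=1-4\sin^2\!\theta\;P_{\rm adj},
$$

where $P_{\rm adj}$ is the projector on the adjoint sector.

Each fermion has conformal weight $1/2$. For a fixed $M$, the bilinears thus contain exactly one quasi-primary operator $W_{n+1}$ of each weight $n+1$, with $n=0,1,2,\dots$. The projector commutes with the conformal generators, so it does not mix different $W_{n+1}$. We define

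$$
u_n=\frac{\langle W_{n+1}|P_{\rm adj}|W_{n+1}\rangle}{\langle W_{n+1}|W_{n+1}\rangle}.
$$

The out–in correlator of $W_{n+1}$ is then the free correlator multiplied by $1-4u_n\sin^2\theta$. This remains true after continuation to real time.

Now we map $W_{n+1}$ from the plane to the thermal cylinder. It becomes a bilinear with at most $n$ derivatives and constant coefficients. Up to a total derivative, it is $j[p_n,M]$ for a polynomial $p_n(\epsilon)$ of degree $n$.

The free correlator of quasi-primaries with different weights vanishes, so $(p_m,p_n)=0$ for $m\ne n$. Hence

$$
p_0=1,\qquad p_1=\epsilon,\qquad p_2=\epsilon^2-\pi^2T^2/3,\qquad\dots
$$

These polynomials are complete, because the weight $-df/d\epsilon$ decays exponentially. We have therefore diagonalized $K$:

$$
Kp_n=(1-4u_n\sin^2\!\theta)\,p_n. \tag{9}
$$

The state $|W_1\rangle$ is created by a channel current, so $u_0=0$, in agreement with property (ii).

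To find $u_1$, we take $M$ traceless with $\mathrm{tr}M^2=1$ and introduce

$$
|W_2\rangle=\bigl(\psi^\dagger_{-3/2}M\psi_{-1/2}-\psi^\dagger_{-1/2}M\psi_{-3/2}\bigr)|0\rangle,\qquad
|\varphi^a\rangle=\psi^\dagger_{-1/2}t^aM\psi_{-1/2}|0\rangle .
$$

Their norms are $\langle W_2|W_2\rangle=2N$ and $\langle\varphi^a|\varphi^b\rangle=\delta^{ab}/2$.

States of the form $|\varphi^a\rangle$ are the lowest neutral states of the adjoint sector. At the next level, a color singlet in this sector can be made only by acting with $J^a_{-1}$. Thus $P_{\rm adj}|W_2\rangle$ is proportional to $|O\rangle=J^a_{-1}|\varphi^a\rangle$.

We use the commutators

$$
[J^a_m,\psi^\dagger_r]=\psi^\dagger_{m+r}t^a,\qquad [J^a_m,\psi_r]=-t^a\psi_{m+r},\qquad [J_1^a,J^b_{-1}]=if^{abc}J_0^c+\tfrac k2\delta^{ab}.
$$

They give $J_1^a|W_2\rangle=2|\varphi^a\rangle$ and $J_1^a|\varphi^b\rangle=0$, and hence

$$
\langle O|W_2\rangle=N^2-1,\qquad \langle O|O\rangle=\tfrac12(N^2-1)\bigl(N+\tfrac k2\bigr).
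$$

The result is

$$
u_1=\frac{|\langle O|W_2\rangle|^2}{\langle O|O\rangle\langle W_2|W_2\rangle}=\frac{2(N^2-1)}{N(2N+k)}. \tag{10}
$$

A decomposition of weight-two operators similarly determines the energy transmission at conformal interfaces [12].

All the remaining eigenvalues are obtained in the Appendix. With $a=1/(N+k)$ and $\Delta=N/(N+k)$, they are given by the finite sum

$$
1-u_n=\sum_{m=0}^n(-1)^{n-m}\binom nm\binom{n+m}m b_m, \tag{11}
$$

where the $b_m$ are the Taylor coefficients of

$$
V(x)=x\;{}_2F_1(a,-a;-\Delta;x)\;{}_2F_1(1+a,1-a;1+\Delta;x)=\sum_{m\ge0}b_mx^{m+1}. \tag{12}
$$

## III. Relativistic kinetic theory

### A. Collision term

At leading order in $n_{\rm imp}$, the quarks arriving at a heavy quark are uncorrelated, and each heavy quark is in a stationary state. This is the usual assumption behind the Boltzmann equation. We treat the scattering by each heavy quark exactly.

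For each flavor and chirality we write the deviation from equilibrium as

$$
\delta f=-\frac{df}{d\epsilon}\,\phi(\epsilon,\hat{\boldsymbol p}).
$$

The incoming state is proportional to $e^{-\beta(H-Q_{\rm in}[\phi])}$, where $Q[\phi]=\sum_{\boldsymbol p}\phi\,n_{\boldsymbol p}$. Since $Q_{\rm in}$ commutes with $H$, the linear response of an operator $X$ is $\beta\langle XQ_{\rm in}[\phi]\rangle_c$. We apply this to the incoming minus the outgoing flux of $Q[\phi']$.

In the partial-wave basis $\phi$ is a matrix. Let $P$ be the projector on $j=1/2$, and let $\Phi=P\phi P$. There are three kinds of blocks:

- The block within $j>1/2$ is not scattered.
- The blocks between $j=1/2$ and $j>1/2$ contain one free field. Their correlators factorize, and by Eq. (4) they are multiplied by $S$ or $S^*$.
- The block $\Phi$ is transformed by $K$, according to Eq. (5). Its trace part is transformed by $K_s$.

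The rate at which one heavy quark removes $Q[\phi']$ is therefore

$$
\frac N{2\pi}\Bigl\{\overline{2(1-\mathrm{Re}\,S)\bigl[\mathrm{tr}\,P\phi'\phi-\mathrm{tr}\,\Phi'\Phi\bigr]}+\mathrm{tr}\,\bigl(\Phi',(1-K)\Phi\bigr)\Bigr\}. \tag{13}
$$

For one Weyl species, the $j=1/2$ wave functions on the Fermi sphere are the two components of $\sqrt2\,u_\chi(\hat{\boldsymbol p})$. The helicity spinor satisfies $u_\chi u_\chi^\dagger=(1+\chi\,\hat{\boldsymbol p}\cdot\boldsymbol\sigma)/2$, so that

$$
\Phi=\int\frac{d\Omega}{4\pi}(1+\chi\,\hat{\boldsymbol p}\cdot\boldsymbol\sigma)\,\phi,\qquad
\mathrm{tr}\,P\phi'\phi=2\int\frac{d\Omega}{4\pi}\,\phi'\phi .
$$

For spherical harmonics with $\ell=0$, $\ell=1$ and $\ell\ge2$, the ratio $\mathrm{tr}\,\Phi'\Phi/\mathrm{tr}\,P\phi'\phi$ is $1$, $1/3$ and $0$, respectively. For $\ell=1$, the matrix $\Phi$ is traceless.

The deviation of $Q[\phi']$ per unit volume is $(N\mu^2/4\pi^2)\,\overline{\mathrm{tr}\,P\phi'\phi}$. Comparing this with $n_{\rm imp}$ times Eq. (13), we obtain $\partial_t\phi|_{\rm coll}=-C_\ell\phi$, with

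$$
C_0=\Gamma_0(1-K),\qquad C_1=\frac23\Gamma+\frac13\Gamma_0(1-K),\qquad C_{\ell\ge2}=\Gamma. \tag{14}
$$

Here $\Gamma$ acts by multiplication, and

$$
\Gamma(\epsilon)=2\Gamma_0\,[1-\mathrm{Re}\,S(\epsilon)],\qquad \Gamma_0=\frac{2\pi n_{\rm imp}}{\mu^2}. \tag{15}
$$

For the part of the $\ell=0$ mode that is common to all species, $K_s$ replaces $K$. For elastic scattering $K=1$, and $C_1=2\Gamma/3$ is the familiar transport rate for the distribution $1+\cos\vartheta$.

### B. Transport coefficients

An electric field, a temperature gradient and a shear flow give the sources

$$
q_i\boldsymbol E\cdot\hat{\boldsymbol p},\qquad -\epsilon\,\hat{\boldsymbol p}\cdot\nabla\ln T,\qquad -\mu\bigl(\hat p_l\hat p_m-\tfrac13\delta_{lm}\bigr)\partial_lu_m,
$$

where $q_i$ is the electric charge of flavor $i$. The first two have $\ell=1$ and the third has $\ell=2$.

Solving $C_\ell\phi=\text{source}$ and summing over the quark states, we find

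$$
\rho^{-1}=\frac{N\mu^2\sum_iq_i^2}{3\pi^2}\,\tau_\sigma,\qquad
\eta=\frac{NN_f\mu^4}{15\pi^2}\,\tau_\eta,\qquad
\kappa_T=\frac{NN_f\mu^2T}{9}\,\tau_\kappa. \tag{16}
$$

The thermal conductivity $\kappa_T$ is defined at zero particle currents. The three times are

$$
\tau_\sigma=(1,C_1^{-1}1),\qquad
\tau_\eta=\overline{\Gamma^{-1}},\qquad
\tau_\kappa=\frac{(\epsilon,C_1^{-1}\epsilon)-(1,C_1^{-1}\epsilon)^2/\tau_\sigma}{(\epsilon,\epsilon)}, \tag{17}
$$

with $(\epsilon,\epsilon)=\pi^2T^2/3$. Setting $\tau_\sigma=\tau_\eta$ gives back the degenerate limit of the formulas in Ref. [10].

### C. Bounds at finite temperature

The shear viscosity has no vertex correction. For the conductivity we use the three properties of Sec. II B.

By (i) and (iii), $C_1\ge2\Gamma/3$, and so $C_1^{-1}\le(3/2)\Gamma^{-1}$. By (ii), $(1,C_11)=2\overline\Gamma/3$. The Cauchy–Schwarz inequality gives $(1,C_11)(1,C_1^{-1}1)\ge1$. Therefore

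$$
\frac{3}{2\,\overline\Gamma}\;\le\;\tau_\sigma\;\le\;\frac32\,\overline{\Gamma^{-1}} . \tag{18}
$$

In terms of the transport coefficients, this reads

$$
1\;\le\;\frac{15\sum_iq_i^2}{2N_f\mu^2}\,\eta\rho\;\le\;\overline\Gamma\;\overline{\Gamma^{-1}} . \tag{19}
$$

These inequalities hold at any coupling and any $T/T_K$. The lower bound on $\eta\rho$ contains neither $G_c$ nor $n_{\rm imp}$. The two bounds differ only at second order in the energy dependence of $\Gamma$.

## IV. Results for the transport coefficients

### A. Relaxation rates

At the fixed point $\Gamma=2\Gamma_0s$ is a constant. By Eqs. (9) and (14), the eigenfunctions of the collision term are $p_n(\epsilon)Y_{\ell m}(\hat{\boldsymbol p})$, with the rates

$$
\lambda_{0,n}=4\Gamma_0u_n\sin^2\!\theta,\qquad
\lambda_{1,n}=\frac43\Gamma_0\bigl(s+u_n\sin^2\!\theta\bigr),\qquad
\lambda_{\ell\ge2,n}=2\Gamma_0s. \tag{20}
$$

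Each source in Sec. III B is itself an eigenfunction. Hence

$$
\tau_\sigma=1/\lambda_{1,0},\qquad \tau_\kappa=1/\lambda_{1,1},\qquad \tau_\eta=1/\lambda_{2,0}.
$$

The three times are all different, so no single relaxation time describes the fixed point.

### B. Resistivity and shear viscosity

From Eqs. (16) and (20), the low-temperature limits are

$$
\boxed{\;\rho_*=\frac{8\pi^3n_{\rm imp}\,s}{N\mu^4\sum_iq_i^2},\qquad
\eta_*=\frac{NN_f\mu^6}{60\pi^3n_{\rm imp}\,s}\;} \tag{21}
$$

Their product saturates the lower bound in Eq. (19).

At weak coupling, the mean-field resonance of Ref. [10] has the phase shift $\pi/2N$. The resulting resistivity $\rho_{\rm MF}$ is Eq. (21) with $s$ replaced by $\sin^2(\pi/2N)$, which does not depend on $N_f$. The exact $s$ does depend on $N_f$, and it falls as $2\pi^2(N^2-1)/(Nk)^2$ for many flavors. The viscosity $\eta_{\rm MF}$ contains a further factor $3/2$, because it was calculated with $\tau_\sigma$ in place of $\tau_\eta$.

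Table I evaluates the formulas for three colors.

| $N_f$ | $k$ | $s$ | $u_1$ | $\rho_*/\rho_{\rm MF}$ | $\eta_*/\eta_{\rm MF}$ | $L/L_0$ |
|---|---|---|---|---|---|---|
| 1 | 4 | 0.379 | 8/15 | 1.52 | 0.44 | 0.791 |
| 2 | 8 | 0.148 | 8/21 | 0.59 | 1.13 | 0.830 |
| 3 | 12 | 0.0788 | 8/27 | 0.32 | 2.12 | 0.860 |

*Table I. Fixed-point values for $N=3$ and $\delta=0$. The Lorenz ratio $L/L_0$ is given by Eq. (24).*

The approach to the fixed point is governed by an irrelevant operator of dimension $1+\Delta$ [3,5]. For $N=3$ we have $2\Delta<1$, and conformal perturbation theory gives

$$
\Gamma=2\Gamma_0s\,\bigl[1-(T/T_K)^\Delta F(\epsilon/T)+O(T^{2\Delta})\bigr]
$$

with a scaling function $F$. The two bounds in Eq. (18) then coincide at order $T^\Delta$. With $c=\overline F$, we obtain

$$
\frac{\rho}{\rho_*}=1-c\Bigl(\frac T{T_K}\Bigr)^{\Delta}+O(T^{2\Delta}),\qquad
\frac{\eta}{\eta_*}=1+c\Bigl(\frac T{T_K}\Bigr)^{\Delta}+O(T^{2\Delta}). \tag{22}
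$$

The constant $c$ depends on the definition of $T_K$, but it is the same in both quantities. For two flavors, $\Delta=3/11$.

### C. Thermal conductivity

The low-temperature thermal conductivity is

$$
\kappa_T=\frac{NN_f\mu^4\,T}{24\pi n_{\rm imp}\,(s+u_1\sin^2\!\theta)}. \tag{23}
$$

Let $L=\kappa_T\rho/T$, and let $L_0=\pi^2N_f/(3\sum_iq_i^2)$ be its value for elastic scattering. Then $L/L_0=\tau_\kappa/\tau_\sigma$, and

$$
\boxed{\;\frac L{L_0}=\left[1+\frac{2(N^2-1)}{N(2N+k)}\,\frac{\sin^2\!\theta}{s}\right]^{-1}<1\;} \tag{24}
$$

In the scaling limit this ratio depends only on $N_c$ and $N_f$.

The violation of the Wiedemann–Franz law has a simple origin. One third of the weight of a current-carrying distribution lies within the $j=1/2$ waves, where it acts as a channel current. The number carried by that current passes the heavy quark unchanged. Part of its energy, however, is shared with the other channels, and the fraction shared stays finite as $T\to0$.

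This effect is absent when transport is determined by $S(\epsilon)$ alone, as in Ref. [13]. The law also holds in the charge two-channel Kondo device [14]. A universal violation caused by multiparticle scattering was found earlier in a different system, the topological Kondo junction of quantum wires [15].

### D. Crossover for many flavors

For $k\gg N$, perturbation theory is valid at all temperatures [2,16]. It gives the whole crossover and an independent check of Eq. (24).

We set $g=2v/k$. The solution of Eq. (3) is

$$
(T/T_K)^{N/k}=\frac{1-v}{v}\,e^{1/v},\qquad 0<v<1.
$$

The Born rate is $\overline\Gamma=\pi^2\Gamma_0\,g^2(N^2-1)/N^2$. At $v=1$ it agrees with the large-$k$ limit of $2\Gamma_0s$, and it gives

$$
\rho/\rho_*=\eta_*/\eta=v^2+O(1/k).
$$

At relative order $1/k$, the heavy quark color relaxes. In second-order perturbation theory its correlator is proportional to $1-2\Delta_g\ln\sin\pi T\tau$, with $\Delta_g=Nkg^2/4$. The corresponding spectrum at $\omega\ne0$ is

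$$
\mathcal S(\omega)=\frac{2\Delta_g}{\omega(1-e^{-\beta\omega})}.
$$

The golden rule then gives

$$
\Gamma_0\bigl(\epsilon,(1-K)\epsilon\bigr)=\frac{\beta\overline\Gamma}2\int d\epsilon\,d\omega\;\mathcal S(\omega)\,f(\epsilon)[1-f(\epsilon-\omega)]\,\omega^2=2\Delta_g\overline\Gamma\,(\epsilon,\epsilon).
$$

The same spectrum and the Kondo logarithm make the rate depend on energy:

$$
\Gamma/\overline\Gamma=1+(2\Delta_g-Ng)(R-\overline R),
$$

where $R(\epsilon)$ is the real part of the digamma function at $1/2+i\epsilon/2\pi T$. The integral representation of that function gives, with $w=y/\sinh y$,

$$
\frac{(\epsilon,R\epsilon)}{(\epsilon,\epsilon)}-\overline R=\int_0^\infty dy\,\frac{w+3w''}{\sinh y}=\frac23 .
$$

To first order, only the diagonal elements of $C_1$ enter Eq. (17). We find

$$
\frac L{L_0}=1-\Delta_g-\frac23(2\Delta_g-Ng)+O(k^{-2})=1+\frac N{3k}\,v(4-7v)+O(k^{-2}). \tag{25}
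$$

The Lorenz ratio lies above one at high temperature and crosses one at $v=4/7$. At $v=1$ it equals $1-N/k$, which is the expansion of Eq. (24). This check does not use the fusion rule.

## V. Conclusion

We derived the collision term for light quarks scattered by dilute static heavy quarks at arbitrary coupling, and diagonalized it at the infrared fixed point of the QCD Kondo effect. The resistivity, the shear viscosity and the thermal conductivity are given by Eqs. (21) and (23). They replace the mean-field and relaxation-time estimates and have a different dependence on the number of flavors. We also found the universal Lorenz ratio (24), and the bounds (18) and (19), which hold throughout the crossover.

The results are exact as the leading terms in $n_{\rm imp}$ for the model (1), with the dilute limit taken before $T\to0$. At a fixed density, $T$ must stay above both $\Gamma$ and the scale of the interaction between heavy quarks. For finite $k$ we have not calculated $S(\epsilon)$ at $T\sim T_K$. The model omits heavy quark recoil, light quark masses and color superconductivity [8], each of which can cut off the flow. Including them is the next step toward realistic quark matter.

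## Appendix: Derivation of the eigenvalues

We consider $\langle\psi^\dagger(z_1)\psi(z_2)P_0\,\psi^\dagger(z_3)\psi(z_4)\rangle$, where $P_0$ projects on the color vacuum sector. We set $x=z_{12}z_{34}/z_{13}z_{24}$.

The fermion is a product of primary fields of $\mathrm{SU}(N)_k$, $\mathrm{SU}(k)_N$ and $\mathrm U(1)$. The color and channel adjoints have the weights $\Delta$ and $1-\Delta$. Since the total weight of a bilinear is an integer, they can appear only together. Thus the correlator is the product of the three vacuum blocks.

We write the color block as

$$
(z_{12}z_{34})^{-2h}(1-x)^{a/N}\,(AI_1+BI_2),\qquad h=\frac{a(N^2-1)}{2N},
$$

with the color tensors $I_1=\delta_{12}\delta_{34}$ and $I_2=\delta_{14}\delta_{32}$. The Knizhnik–Zamolodchikov equation [17] becomes

$$
A'=-\frac{aB}x,\qquad B'=\frac{\Delta B}x+\frac{aA+\Delta B}{1-x}.
$$

Eliminating $B$ gives

$$
x(1-x)A''+(1-\Delta-x)A'+a^2A=0.
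$$

The vacuum block is the regular solution $A={}_2F_1(a,-a;1-\Delta;x)$. The channel block, denoted by a tilde, follows from $N\leftrightarrow k$, which sends $\Delta$ to $1-\Delta$.

The $\mathrm U(1)$ factor is $[z_{12}z_{34}(1-x)]^{-1/Nk}$. It cancels the powers of $1-x$, because $a/N+a/k=1/Nk$. The correlator is therefore

$$
\frac{(AI_1+BI_2)(\tilde A\tilde I_1+\tilde B\tilde I_2)}{z_{12}z_{34}} . \tag{A1}
$$

We contract each pair to a color singlet with a traceless $M$, and remove the factor $N\,\mathrm{tr}M^2/z_{12}z_{34}$. What remains is $(NA+B)\tilde B$. The hypergeometric series give

$$
NA+B=N\,{}_2F_1(a,-a;-\Delta;x),\qquad \tilde B=\frac xN\,{}_2F_1(1+a,1-a;1+\Delta;x).
$$

The product is the function $V(x)$ of Eq. (12). Without $P_0$, Wick's theorem gives $x/(1-x)$ instead.

The family of $W_{n+1}$ contributes a multiple of the Legendre function $Q_n(2/x-1)$. Heine's identity reads

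$$
\frac x{1-xy}=2\sum_{n\ge0}(2n+1)\,P_n(2y-1)\,Q_n(2/x-1). \tag{A2}
$$

At $y=1$ it gives the free coefficients $2(2n+1)$. By the definition of $u_n$, the coefficients in $V$ are $2(2n+1)(1-u_n)$.

The term $y^m$ of Eq. (A2) gives the expansion of $x^{m+1}$. Using

$$
P_n(2y-1)=\sum_{m=0}^n(-1)^{n-m}\binom nm\binom{n+m}my^m,
$$

we arrive at Eq. (11).

For $K_s$, we contract Eq. (A1) with $M=1$ and subtract the disconnected term. Equations (9) and (11) then hold with $V$ replaced by

$$
V_s(x)=Nk\bigl[{}_2F_1(a,-a;-\Delta;x)\,{}_2F_1(a,-a;\Delta-1;x)-1\bigr]. \tag{A3}
$$

There are three checks.

1. Equation (12) gives $b_0=1$ and $b_1=a^2/\Delta+(1-a^2)/(1+\Delta)$. Then $u_1=2-2b_1$ reproduces Eq. (10).
2. Equation (A3) gives $b_0=b_1=1$. Hence $K_s1=1$ and $K_s\epsilon=\epsilon$, which express the conservation of quark number and energy.
3. As $x\to1$, we have $(1-x)V\to d_0^{-2}$. The pole of the full out–in function then has the residue $1-4\sin^2\!\theta\,(1-d_0^{-2})$. By Eq. (7) this equals $|S|^2$, as required by factorization into two propagators.
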